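\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newenvironment{rem}{\begin{remk}\normalfont}{\end{remk}}
\newenvironment{exam}{\begin{ex}\normalfont}{\end{ex}}
\numberwithin{equation}{section}
\newcommand{\dem}{\noindent{\sc Proof. }}
\newcommand{\fin}{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{$\bullet$ Step #1}\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}

\title{\bf Exit time and place, multipoles and extrema\\ for pseudo-processes of even or odd order}
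\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the pseudo-process driven by $\partial u/\partial t=Lu$, where $L$ is a real operator of order $N\ge2$ with constant coefficients and a well-posed Cauchy problem. We observe $X$ on a time grid and let the mesh tend to zero. We prove that the joint distribution of $X(t)$ and its maximum converges, and so does that of the exit time and place from a half-line or a bounded interval. The limits are explicit, and the exit place is a sum of multipoles. For $L=\pm\partial^N/\partial x^N$, this establishes the formulas conjectured by Lachal for odd $N$ and, for smooth test functions, the boundary value problem he postulated for two barriers. For these operators we also compute the leading terms of the sampling error for the maximum.
\end{abstract}

{\footnotesize\noindent{\sc AMS subject classifications:} primary 60G20; secondary 60J25, 47D06.}

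{\small\tableofcontents}

\section{Introduction}

Fix an integer $N\ge2$ and a real polynomial $\ell(z)=\k_1z+\dots+\k_Nz^N$ with $\k_N\ne0$. We study the equation
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}=Lu,\qquad L=\ell\Big(\frac{\partial}{\partial x}\Big),
\end{equation}
under the sole hypothesis that
\begin{equation}\label{wp}
\omega=\sup_{\xi\in\R}\Re\,\ell(i\xi)<+\infty .
\end{equation}
We call \emph{pure} the case $\ell(z)=\k_Nz^N$, $\k_N=\pm1$; then $\omega=0$. Let $p_t$ be the kernel with Fourier transform $e^{t\ell(i\xi)}$. The pseudo-process $X$ attached to~\eqref{pde} has independent increments with the signed densities $p_t$: for $0=t_0<\dots<t_k$ and $x_0=x$,
\begin{equation}\label{fdd}
\mathbb{P}_x\{X(t_1)\in dx_1,\dots,X(t_k)\in dx_k\}=\prod_{j=1}^kp_{t_j-t_{j-1}}(x_j-x_{j-1})\,dx_j .
\end{equation}
For $N>2$ there is no underlying measure on paths. The maximum $M(t)$, the minimum $m(t)$ and the exit time $\tau$ from an interval are therefore defined by sampling $X$ and passing to the limit, and one has to prove that the limit exists.

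Earlier work on these functionals may be grouped as follows.
\begin{itemize}
\item \emph{Extrema.} In the pure case, formulas for $M(t)$ and $(X(t),M(t))$ were found by Hochberg~\cite{hoch}, Orsingher~\cite{ors}, Beghin et al.~\cite{bor} and Lachal~\cite{l03}, mostly by a Feynman--Kac approach.
\item \emph{One barrier, even order.} For $N=4$, Nishioka~\cite{nish} discovered that the hitting place consists of a monopole $\delta_a$ and a dipole $\delta_a'$. Lachal~\cite{l07} treated every even $N$ by dyadic sampling and Spitzer's identity. A drift was added in~\cite{ns99,l08}.
\item \emph{One barrier, odd order.} Here $p_t$ is not integrable. Lachal~\cite{l07} conjectured that his formulas remain true and suggested looking for a proof in the sense of Schwartz distributions; see also the survey~\cite{l12}. The order $N=3$ was treated by Shimoyama~\cite{shim}, who also considers a bounded interval, and by Nakajima and Sato~\cite{ns14} through a pseudo-random walk. Walks of higher odd order are constructed in~\cite{ns17}. We know of no proof of the conjecture for $N\ge5$.
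\item \emph{Two barriers.} In the pure even case, Lachal~\cite{l14} computed the exit distribution from a boundary value problem which he states as a heuristic. His formulas agree with limits obtained for a pseudo-random walk~\cite{lrw}.
\end{itemize}

Our purpose is to settle these convergence questions for every equation~\eqref{pde}. Theorem~\ref{th-max} shows that the distribution of $(X(t),M(t))$ converges at each fixed time, along arbitrary subdivisions, and identifies the limit. Theorem~\ref{th-exit} gives the distribution of $(\tau,X(\tau))$ for one or two barriers. In the pure case, these results prove the conjecture of~\cite{l07} for all odd $N$, and Corollary~\ref{co-place} proves the heuristic of~\cite{l14} for smooth test functions, together with its odd-order counterpart. Theorem~\ref{th-rate} shows that sampling with step $h$ produces in the maximum an error of exact order $h^{1/N}$, and expands this error up to $O(h)$.

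The proof has four ingredients:
\begin{itemize}
\item an exponential weight, which cancels along a path and makes the integrals against~\eqref{fdd} absolutely convergent even for odd $N$;
\item an energy estimate for the sampled and killed pseudo-process, which yields compactness and $\lfloor N/2\rfloor$ boundary conditions at each end;
\item a local energy inequality, which forces one more condition at one end when $N$ is odd;
\item a discrete Dynkin formula, which turns the boundary conditions into multipoles.
\end{itemize}
The smoothing effect of exponential and monotone weights is an idea of Kato~\cite{k83} for the Korteweg--de Vries equation. The limiting boundary value problems are also known in that field~\cite{ros,fl}. What is new is that sampling selects them. This is Theorem~\ref{th-prod}, a product formula for a semigroup and a projection. With equal steps, such formulas are due to Kato~\cite{k78} for self-adjoint contraction semigroups and to Exner and Ichinose~\cite{ei} for unitary groups with semibounded Hamiltonian. Neither result covers odd orders, and the formula can fail for general semigroups~\cite{ms}.

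Section~\ref{s-set} contains the notation and the preliminary estimates. The product formula is proved in Section~\ref{s-step}. It is applied to the extrema in Section~\ref{s-max} and to the exit problem in Section~\ref{s-exit}. Examples close these last two sections.

\section{Settings}\label{s-set}

Put $n=\lfloor N/2\rfloor$. For even $N$, hypothesis~\eqref{wp} implies
\begin{equation}\label{sign}
(-1)^n\k_N<0 .
\end{equation}
For odd $N$, it implies $(-1)^n\k_{2n}\le0$, and exactly one of $X$ and $-X$ satisfies~\eqref{sign}. We assume~\eqref{sign} in the rest of this section and in Section~\ref{s-step}. The results of Sections~\ref{s-max} and~\ref{s-exit} are stated for both signs.

\subsection{Roots of $\ell(z)=\l$}

For $\Re\l>\omega$, let $z_1,\dots,z_N$ be the roots of $\ell(z)=\l$, counted with multiplicity. None of them is purely imaginary. As in~\cite{l07}, we set
$$J=\{j:\Re z_j>0\},\qquad K=\{k:\Re z_k<0\}.$$
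The cardinalities of these sets do not depend on $\l$. As $\l\to+\infty$, the arguments of the roots tend to the numbers $\pi m/N$ with $m\equiv n+1 \pmod 2$. Hence
$$\#J=n,\qquad \#K=N-n .$$
Replacing $X$ by $-X$ exchanges $J$ and $K$.

\subsection{Absolute convergence}

For $\g>0$, set $\omega_\g=\sup\{\Re\,\ell(z):0\le\Re z\le\g\}$.

\begin{lm}\label{lm-symb}
The number $\omega_\g$ is finite and tends to $\omega$ as $\g\to0^+$. For each $\g>0$ there are $C,\delta>0$ such that
\begin{equation}\label{coer}
\Re\,\ell(\g+i\xi)\le C-\delta(1+\xi^2)^n\qquad(\xi\in\R).
\end{equation}
\end{lm}
\dem
Let $s\ge0$ stay bounded. The difference $\Re\,\ell(s+i\xi)-\Re\,\ell(i\xi)$ is a polynomial in $s$ and $\xi^2$, divisible by $s$. For even $N$ it is $O(s(1+\xi^2)^{n-1})$, while $\Re\,\ell(i\xi)\sim-|\k_N|\xi^{2n}$ at infinity. For odd $N$ it equals $s\,[-N|\k_N|\xi^{2n}+O((1+\xi^2)^{n-1})]$. All the assertions follow. \fin

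By~\eqref{coer} and Cauchy's theorem, the right-hand side of
\begin{equation}\label{kernel}
p_t(y)=\frac1{2i\pi}\int_{\g-i\infty}^{\g+i\infty}e^{-zy+t\ell(z)}\,dz
\end{equation}
does not depend on $\g>0$. Letting $\g\to0^+$ in the sense of distributions shows that it is indeed $p_t$. Thus $e^{\g y}p_t(y)$ is a Schwartz function for every $\g>0$, and $\int e^{zy}p_t(y)\,dy=e^{t\ell(z)}$ for $\Re z>0$. In particular,
$$\int_{\R^k}e^{\g(x_k-x)}\prod_{j=1}^k|p_{t_j-t_{j-1}}(x_j-x_{j-1})|\,dx_j
=\prod_{j=1}^k\int_\R e^{\g y}|p_{t_j-t_{j-1}}(y)|\,dy<+\infty .$$

\begin{de}\label{def}
Let $F$ be a Borel function with $|F(x_1,\dots,x_k)|\le Ce^{\g x_k}$ for some $\g>0$. Then $\E_x[F(X(t_1),\dots,X(t_k))]$ is the absolutely convergent integral of $F$ against~\eqref{fdd}.
\end{de}
Only the last observation is constrained, so indicators of the intermediate positions are allowed. No summation method is involved.

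\subsection{Weighted spaces}

Let $H^m_\g(I)$ be the space of functions $g$ on an interval $I$ such that $e^{-\g x}g$ belongs to the Sobolev space $H^m(I)$. On $\R$ we use the norms
$$\|g\|_{m,\g}^2=\frac1{2\pi}\int(1+\xi^2)^m|\tilde g(\xi)|^2d\xi,\qquad
\tilde g(\xi)=\int e^{-(\g+i\xi)x}g(x)\,dx,$$
and we abbreviate $\|g\|_{0,\g}$ to $\|g\|$. The operator $S_tg(x)=\int g(x+y)p_t(y)\,dy$ multiplies $\tilde g$ by $e^{t\ell(\g+i\xi)}$. So $(S_t)$ is a strongly continuous semigroup on each $H^m_\g(\R)$, with norm at most $e^{\omega_\g t}$. For $t>0$, $S_t$ maps $H^0_\g(\R)$ boundedly into each $H^m_\g(\R)$, and by~\eqref{coer}
\begin{equation}\label{energy}
\frac{d}{dt}\|S_tg\|^2+2\delta\|S_tg\|_{n,\g}^2\le2C\|S_tg\|^2 .
\end{equation}

From now on $I=(a,b)$ is a half-line or a bounded interval. \emph{Conditions and terms attached to an infinite endpoint are to be omitted.} We write $P$ for multiplication by the indicator of $I$, and we identify $H=H^0_\g(I)$ with the range of $P$ in $H^0_\g(\R)$. We shall use the standard regularity estimate for ordinary differential operators: if $g\in H$ and $Lg\in H$ in the sense of distributions on $I$, then $g\in H^N_\g(I)$, with norm at most $C(\|g\|+\|Lg\|)$.

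\subsection{A boundary value problem}

\begin{lm}\label{lm-ibp}
Let $W$ be a smooth real function. There are linear combinations $B_0,\dots,B_n$ of $W$ and its derivatives such that, for real $g\in H^N_{\rm loc}$,
\begin{equation}\label{ibp}
2Wg\,Lg=\sum_{j=0}^nB_j\,(g^{(j)})^2+\Gamma' ,
\end{equation}
where $\Gamma$ is a linear combination of the products $W^{(i)}g^{(j)}g^{(k)}$ with $i+j+k<N$. At a point where $g=\dots=g^{(n-1)}=0$, we have $\Gamma=0$ if $N$ is even, and $\Gamma=-|\k_N|W(g^{(n)})^2$ if $N$ is odd. For odd $N$,
$$B_n=N|\k_N|W'+2(-1)^n\k_{2n}W .$$
\end{lm}
\dem
Apply repeatedly the rules
\begin{align*}
Vg^{(j)}g^{(k)}&=(Vg^{(j)}g^{(k-1)})'-V'g^{(j)}g^{(k-1)}-Vg^{(j+1)}g^{(k-1)}\qquad(k\ge j+2),\\
2Vg^{(j)}g^{(j+1)}&=(V(g^{(j)})^2)'-V'(g^{(j)})^2 .
\end{align*}
The term $2Wgg^{(2n)}$ contributes $2(-1)^nW$ to $B_n$. The term $2Wgg^{(2n+1)}$ undergoes the first rule $n$ times and the second once, and so contributes $-(2n+1)(-1)^nW'$. It also puts $(-1)^nW(g^{(n)})^2$ into $\Gamma$. Every other product in $\Gamma$ contains a derivative of $g$ of order less than $n$. It remains to use~\eqref{sign}. \fin

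We write $\cB_W(g)=\sum_{j=0}^n\int_\R B_j(g^{(j)})^2dx$. Let $A$ be the operator $L$ in $H$ with domain
$$D(A)=\{g\in H^N_\g(I):\ g^{(q)}(a)=0\ \text{for } 0\le q<\#K,\quad g^{(q)}(b)=0\ \text{for } 0\le q<\#J\}.$$

\begin{lm}\label{lm-gen}
The operator $A$ generates a strongly continuous semigroup $(T_t)$ on $H$, with $\|T_t\|\le e^{\omega_\g t}$. For $\Re\l>\omega$, the equation $LU=\l U$ has exactly one bounded solution on $I$ with prescribed values $U^{(q)}(a)$, $q<\#K$, and $U^{(q)}(b)$, $q<\#J$.
\end{lm}
\dem
Take $W=e^{-2\g x}$. For real $g\in C_c^\infty(\R)$, identity~\eqref{ibp} gives
$$\cB_W(g)=\frac1\pi\int\Re\,\ell(\g+i\xi)\,|\tilde g(\xi)|^2d\xi\le2\omega_\g\|g\|^2 .$$
By density this holds for real $g\in H^n_\g(\R)$, in particular for the extension by zero of a real $g\in D(A)$. For such a $g$, $\Gamma$ vanishes at $a$ and is nonpositive at $b$. Integrating~\eqref{ibp} over $I$ shows that $A-\omega_\g$ is dissipative.

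Let $\Re\l>\omega_\g$. No root $z_l$ lies in the strip $0\le\Re z\le\g$. So the solutions of $LU=\l U$ which belong to $H$ are the bounded ones. They form a space of dimension $N$, $\#J$ or $\#K$, according as $I$ is bounded, $a=-\infty$ or $b=+\infty$. In each case this is the number of boundary data. The map from solutions to data is injective by dissipativity, hence bijective. Taking $\g$ small gives the second assertion.

For $f\in H$, the function $\int_0^\infty e^{-\l t}S_tf\,dt$ solves $(\l-L)g=f$. Its boundary data can be removed by subtracting some $U$. Thus $\l-A$ is onto, and the Lumer--Phillips theorem applies. \fin

\section{Step-process}\label{s-step}

A \emph{grid} $\pi$ is a sequence $0=t_0<t_1<\cdots$ tending to infinity. Its steps are $h_k=t_k-t_{k-1}$ and its mesh is $|\pi|=\sup_kh_k$; we always take $|\pi|\le1$. The grid is \emph{uniform} if all its steps are equal. The step-process takes the value $X(t_k)$ on $[t_k,t_{k+1})$, and $\tau_\pi$ denotes the first $t_k$ with $X(t_k)\notin I$. Set $Q_0^\pi=P$ and
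$$Q_k^\pi=PS_{h_1}PS_{h_2}P\cdots PS_{h_k}P .$$
Then $\|Q_k^\pi\|\le e^{\omega_\g t_k}$. For $x\in I$ and $|f(y)|\le Ce^{\g y}$, Fubini's theorem gives
$$Q_k^\pi f(x)=\E_x[f(X(t_k)),\ \tau_\pi>t_k].$$

\begin{theo}\label{th-prod}
For all $f\in H$ and $T>0$,
$$\lim_{|\pi|\to0}\ \max_{k:\,t_k\le T}\|Q_k^\pi f-T_{t_k}f\|=0 .$$
\end{theo}
\dem
The operators being uniformly bounded, we may take $f\in C_c^\infty(I)$ real. Given a product $Q_k^\pi$, list its steps in reverse order and complete them to a grid $(s_j)$ of mesh at most $|\pi|$. Define
$$v(0)=f,\qquad v(s)=S_{s-s_j}v(s_j)\ \text{ for } s_j<s<s_{j+1},\qquad v(s_{j+1})=Pv(s_{j+1}-).$$
Then $Q_k^\pi f=v(t_k)$. Now take any sequence of grids $(s_j)$ with mesh tending to $0$, the corresponding functions $v_\nu$, and times $\theta_\nu\to\theta$. It suffices to prove that $v_\nu(\theta_\nu)\to T_\theta f$ along a subsequence.

\step{1: compactness}
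The projection $P$ does not increase $\|\cdot\|$. Hence $e^{-\omega_\g t}\|v_\nu(t)\|$ is nonincreasing, and summing~\eqref{energy} over the steps gives, for every $T$,
\begin{equation}\label{apriori}
\sup_{t\le T}\|v_\nu(t)\|^2+\int_0^T\|v_\nu(t)\|_{n,\g}^2\,dt\le C_T .
\end{equation}
Since $f$ has compact support, this also holds with $\g/2$ and $2\g$ in place of $\g$.

The jumps of $v_\nu$ are supported outside $I$. Therefore, with $L^*=\ell(-\partial/\partial x)$,
\begin{equation}\label{weak}
\int v_\nu(t)\psi\,dx=\int f\psi\,dx+\int_0^t\!\!\int v_\nu(s)L^*\psi\,dx\,ds\qquad(\psi\in C_c^\infty(I)).
\end{equation}
If instead $\psi\in C_c^\infty(\R\setminus\bar I)$, then $\int v_\nu(t)\psi\,dx$ vanishes at grid times and has a bounded derivative between them, so it tends to $0$ locally uniformly in $t$. These two kinds of functions $\psi$ span a dense subspace of the dual of $H^0_\g(\R)$. By Ascoli's theorem, along a subsequence, $v_\nu(t)$ converges weakly in $H^0_\g(\R)$ to some $u(t)$, locally uniformly in $t$. The limit is weakly continuous, vanishes outside $I$, and satisfies $u(0)=f$, \eqref{apriori} and~\eqref{weak}.

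Put $\|g\|_*=\|g\|_{n,\g}+\|g\|_{0,\g/2}+\|g\|_{0,2\g}$. The last two terms control the tails of $g$. By Rellich's theorem and interpolation, the unit ball of $\|\cdot\|_*$ is relatively compact in $H^{n-1}_\g(\R)$. So for each $\e>0$ there are finitely many $\psi_i\in C_c^\infty(\R)$ with
$$\|g\|_{n-1,\g}\le\e\|g\|_*+\sum_i\Big|\int g\psi_i\,dx\Big|\qquad\text{for all } g .$$
Applying this to $v_\nu(t)-u(t)$ and using dominated convergence, we obtain
\begin{equation}\label{strong}
v_\nu\to u\quad\text{strongly in }L^2(0,T;H^{n-1}_\g(\R))\text{ and weakly in }L^2(0,T;H^n_\g(\R)).
\end{equation}

\step{2: the first $n$ boundary conditions}
Let $V(t)=\int_0^tu(s)\,ds$. This function belongs to $H^n_\g(\R)$ and vanishes outside $I$. Its derivatives of order less than $n$ therefore vanish at the finite endpoints. By~\eqref{weak},
\begin{equation}\label{mild}
LV(t)=u(t)-f\quad\text{on }I .
\end{equation}
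Thus $V$ is locally bounded with values in $H^N_\g(I)$. Being continuous in $H$, it is weakly continuous in $H^N_\g(I)$. If $N$ is even or $a=-\infty$, we already have $V(t)\in D(A)$.

\step{3: the remaining boundary condition}
Suppose that $N$ is odd and $a$ is finite. We must show that the continuous function $\eta(t)=\partial_x^nV(t)(a+)$ is zero. Choose $b'\in I$ and a smooth nonincreasing $W$, equal to $1$ near $(-\infty,a]$ and to $0$ on $[b',+\infty)$. In Lemma~\ref{lm-ibp} we then have $B_n\le0$ and $|B_j|\le Ce^{-2\g x}$ for all $j$.

Between grid times, $v_\nu$ solves~\eqref{pde} on the whole line, so that $\frac d{ds}\int Wv_\nu^2\,dx=\cB_W(v_\nu)$. At grid times, $\int Wv_\nu^2\,dx$ does not increase. Hence
$$\int Wv_\nu(t)^2dx-\int_0^t\cB_W(v_\nu(s))\,ds\le\int Wf^2dx .$$
By~\eqref{strong}, the terms of $\cB_W$ with $j<n$ converge. The first integral and the term with $j=n$ are weakly lower semicontinuous, because $W\ge0$ and $-B_n\ge0$. So, for all $t$,
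\begin{equation}\label{local}
\int Wu(t)^2dx-\int_0^t\cB_W(u(s))\,ds\le\int Wf^2dx .
\end{equation}

We compare this inequality with the exact energy balance. Set $u_\e(s)=(V(s+\e)-V(s))/\e$. This function is locally Lipschitz in $s$ with values in $H$. It belongs to $H^N_\g(I)$, its derivatives of order less than $n$ vanish at $a$, and $\partial_su_\e=Lu_\e$ by~\eqref{mild}. Integrating~\eqref{ibp} over $(0,t)\times(a,b')$ yields
$$|\k_N|\int_0^t\Big(\frac{\eta(s+\e)-\eta(s)}{\e}\Big)^2ds
=\int Wu_\e(t)^2dx-\int Wu_\e(0)^2dx-\int_0^t\cB_W(u_\e(s))\,ds .$$
Let $\e\to0^+$. Then $u_\e\to u$ in $L^2(0,t;H^n_\g(\R))$. Also $u_\e(t)\to u(t)$ in $H$ for almost every $t$, and $u_\e(0)\to f$ weakly. For such $t$, the upper limit of the right-hand side is nonpositive by~\eqref{local}. The difference quotients of $\eta$ thus tend to $0$ in $L^2(0,t)$, so $\eta$ is constant. Since $\eta(0)=0$, we get $\eta=0$.

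\step{4: identification of the limit}
In all cases $V(t)\in D(A)$, and $V'=AV+f$ almost everywhere. The function $\int_0^tT_sf\,ds$ has the same properties. The difference $Z$ of the two is locally Lipschitz, with $Z(0)=0$ and $\frac d{dt}\|Z\|^2\le2\omega_\g\|Z\|^2$. Hence $Z=0$, and weak continuity gives $u(t)=T_tf$ for all $t$.

We now know that $v_\nu(\theta_\nu)\to T_\theta f$ weakly. By~\eqref{strong}, along a further subsequence, $v_\nu(s)\to T_sf$ strongly for almost every $s$. For such an $s<\theta$, or for $s=\theta=0$, the monotonicity noted in Step~1 gives
$$\limsup_\nu\|v_\nu(\theta_\nu)\|\le e^{\omega_\g(\theta-s)}\|T_sf\| .$$
Letting $s$ increase to $\theta$, we find $\limsup_\nu\|v_\nu(\theta_\nu)\|\le\|T_\theta f\|$. The convergence is therefore strong. \fin

\section{Distributions of $(X(t),M(t))$ and $(X(t),m(t))$}\label{s-max}

In this section $X$ starts from $0$. For a subdivision $\pi$ given by $0=t_0<\dots<t_k=t$, put $M_\pi=\max_{j\le k}X(t_j)$ and $m_\pi=\min_{j\le k}X(t_j)$.

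\subsection{Convergence at a fixed time}

For $\Re\l>\omega$, let $\rho^+_\l$ be the convolution on $(0,+\infty)$ of the functions $z_je^{-z_ju}$, $j\in J$. Let $\rho^-_\l$ be that of the functions $-z_ke^{z_kw}$, $k\in K$.

\begin{theo}\label{th-max}
Let $\f\in C^2([0,+\infty)^2)$. Assume that its derivatives of order at most $2$ are $O(e^{-\e(u+w)})$ for some $\e>0$. For each $t>0$, the expectations
$$\E_0[\f(M_\pi,M_\pi-X(t))]\qquad\text{and}\qquad\E_0[\f(X(t)-m_\pi,-m_\pi)]$$
converge to a common limit $\mu_t(\f)$ as $|\pi|\to0$. The convergence is uniform for bounded $t$, the limit is continuous in $t$, and for $\Re\l>\omega$
\begin{equation}\label{wh}
\int_0^{\infty}e^{-\l t}\mu_t(\f)\,dt=\frac1\l\int_0^\infty\!\!\int_0^\infty\f(u,w)\,\rho^+_\l(u)\,\rho^-_\l(w)\,du\,dw .
\end{equation}
In particular, for $\f(u,w)=e^{-\alpha u-\beta w}$ with $\Re\alpha,\Re\beta>0$, this transform equals
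\begin{equation}\label{Phi}
\Phi(\l,\alpha,\beta)=\frac1\l\prod_{j\in J}\frac{z_j}{z_j+\alpha}\prod_{k\in K}\frac{z_k}{z_k-\beta}.
\end{equation}
\end{theo}
\dem
\step{1: reductions}
Both integrands are $O(e^{-\e|X(t)|})$, so both expectations exist. Reversing the order of the increments turns the second into the first, taken for the reversed subdivision. Consequently, replacing $X$ by $-X$ exchanges the two arguments of $\f$. It also exchanges $\rho_\l^+$ and $\rho_\l^-$. So we may assume~\eqref{sign} and consider only the first expectation.

\step{2: existence of the limit}
Take $I=(-\infty,0)$ and $0<\g<\e$. Put $D=\partial_u+\partial_w$ and, for $y<0\le s$,
$$f_s(y)=D\f(s,-y),\qquad g_s(y)=\partial_sf_s(y).$$
The norms $\|f_0\|$ and $\|g_s\|$ are bounded. Since $\f(M_\pi,M_\pi-X(t))=-\int_{M_\pi}^\infty f_c(X(t)-c)\,dc$, Fubini's theorem and translation invariance give
$$\E_0[\f(M_\pi,M_\pi-X(t))]=-\int_0^\infty(Q^\pi_kf_c)(-c)\,dc .$$
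Substitute $f_c=f_0+\int_0^cg_s\,ds$. The right-hand side becomes $\Lambda(Q^\pi_k)$, where for a bounded operator $R$ on $H$
$$\Lambda(R)=-\int_{-\infty}^0Rf_0(x)\,dx-\int_0^\infty ds\int_{-\infty}^{-s}Rg_s(x)\,dx .$$
The inner integral is at most $(2\g)^{-1/2}e^{-\g s}\|Rg_s\|$ in modulus. Theorem~\ref{th-prod} and dominated convergence give the uniform convergence to $\mu_t(\f)=\Lambda(T_t)$, which is continuous in $t$. The same bound shows that the expectations and their limit are $O(e^{\omega_\g t})$, uniformly in $\pi$.

\step{3: Laplace transform}
Choose $\g$ so small that $\omega_\g<\Re\l$. The left-hand side of~\eqref{wh} is then $\Lambda((\l-A)^{-1})$. As $\ell(0)=0$, we have the factorization $\l-L=\l\prod_l(1-z_l^{-1}\partial_x)$. On $I$, the equation $(1-z^{-1}\partial_x)G=g$ is solved by
$$G(x)=-\int_0^\infty ze^{zw}g(x-w)\,dw\ \ \text{if }\Re z<0,\qquad
G(x)=\int_0^{-x}ze^{-zu}g(x+u)\,du\ \ \text{if }\Re z>\g .$$
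Both formulas map $H^m_\g(I)$ into $H^{m+1}_\g(I)$, and the second one increases by one the order of vanishing at $0$. Inverting first the factors indexed by $K$ and then those indexed by $J$, we land in $D(A)$. Hence
$$(\l-A)^{-1}g(x)=\frac1\l\int_0^{-x}\rho^+_\l(u)\int_0^\infty\rho^-_\l(w)\,g(x+u-w)\,dw\,du .$$
For this operator $R$, Fubini's theorem again gives $\Lambda(R)=-\int_0^\infty(Rf_c)(-c)\,dc$. Thus
$$\Lambda(R)=-\frac1\l\int_0^\infty\!\!\int_0^\infty\rho^+_\l(u)\rho^-_\l(w)\int_u^\infty D\f(c,c-u+w)\,dc\,du\,dw .$$
The inner integral equals $-\f(u,w)$, which proves~\eqref{wh}. \fin

\begin{rem}
In the pure case, $z_l=\theta_l\l^{1/N}$, where the $\theta_l$ are the $N$th roots of $\k_N$. Then~\eqref{wh} is the density formula of~\cite[Section~4]{l07}, and~\eqref{Phi} with $\alpha=\nu-i\mu$, $\beta=i\mu$ is the Laplace--Fourier transform given there. Steps~2 and~3 use decay in $w$ only. So, by Step~1, this choice of $\alpha,\beta$ is directly permitted whenever $-X$ satisfies~\eqref{sign}, and in particular for even $N$. In the remaining case it is the boundary value of~\eqref{Phi} as $\Re\beta\to0^+$.
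\end{rem}

\subsection{Sampling error}

Consider the pure case and the uniform grid of step $h$. For $k\ge0$, let $F_k=\E_0[e^{-\alpha M_\pi-\beta(M_\pi-X(kh))}]$, where $\pi=\{0,h,\dots,kh\}$. The analogue of~\eqref{Phi} for the step-process is
$$\Phi_h(\l,\alpha,\beta)=\int_0^\infty e^{-\l t}F_{\lfloor t/h\rfloor}\,dt .$$

\begin{theo}\label{th-rate}
In the pure case, for fixed $\l,\alpha,\beta$ with positive real parts and $h\to0^+$,
$$\Phi_h(\l,\alpha,\beta)=\Phi(\l,\alpha,\beta)\,\exp\Bigg(\sum_{j=1}^{N-1}d_j\big((-\alpha)^j-\beta^j\big)h^{j/N}+O(h)\Bigg),$$
where, $\zeta$ being Riemann's function,
$$d_j=\frac1{\pi j}\,\zeta\Big(1-\frac jN\Big)\,\Gamma\Big(1-\frac jN\Big)\sin\frac{\pi j\,\#J}{N}.$$
\end{theo}
\dem
Replacing $X$ by $-X$ exchanges $\alpha$ and $\beta$ and multiplies $d_j$ by $(-1)^{j+1}$. The statement is invariant under this change, so we assume~\eqref{sign}.

\step{1: Spitzer's identity}
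We use the following combinatorial result~\cite[Theorem~2.2]{spi}. Let $y_1,\dots,y_k$ be real and let $\sigma$ run over all permutations. Then the numbers $\max_{0\le j\le k}\sum_{i\le j}y_{\sigma(i)}$ coincide, with multiplicities, with the numbers $\sum_c(\sum_{i\in c}y_i)^+$, where $c$ runs over the cycles of $\sigma$.

Writing $s_c=\sum_{i\in c}y_i$, we may therefore replace the integrand of $F_k$ by the average over $\sigma$ of $\prod_ce^{-\alpha s_c^+-\beta s_c^-}$. Each such product is at most $e^{\g\sum y_i}$ in modulus if $0<\g\le\Re\beta$. So we may integrate term by term and obtain
$$F_k=\frac1{k!}\sum_\sigma\prod_cG(h\,\#c),\qquad G(t)=\E_0[e^{-\alpha X(t)^+-\beta X(t)^-}].$$
By scaling, $G(t)=\E_0[e^{-t^{1/N}(\alpha X(1)^++\beta X(1)^-)}]$. Hence $G$ is bounded on $[h,+\infty)$ and $G'$ is bounded on $[1,+\infty)$. The exponential formula for cycles gives $\sum_k F_kr^k=\exp(\sum_{k\ge1}G(kh)r^k/k)$ for $|r|<1$. With $r=e^{-\l h}$, this reads
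\begin{equation}\label{spitzer}
\l\Phi_h=\exp\Big(h\sum_{k\ge1}f(kh)\Big),\qquad f(t)=e^{-\l t}\,\frac{G(t)-1}{t}.
\end{equation}

\step{2: expansion of $G$}
By~\eqref{kernel}, the function $G_+(s)=\int_0^\infty e^{-sy}p_1(y)\,dy=\sum_{j\ge0}e_j(-s)^j$ is entire, and
$$e_j=\frac1{2i\pi}\int_{\g-i\infty}^{\g+i\infty}e^{\k_Nz^N}\frac{dz}{z^{j+1}} .$$
For $1\le j<N$, an integration by parts replaces the integrand by the entire function $(N\k_N/j)z^{N-j-1}e^{\k_Nz^N}$. We move the contour to the rays $\arg z=\pm\pi n/N$, on which $\k_Nz^N=-|z|^N$. This is legitimate because the exponential is $O(e^{-c|z|^{N-1}})$ between the two contours. The result is
$$e_j=\frac1{\pi j}\,\Gamma\Big(1-\frac jN\Big)\sin\frac{\pi jn}N .$$
Moreover $G(t)=G_+(\alpha t^{1/N})+e^{\k_N\beta^Nt}-G_+(-\beta t^{1/N})$. So $G$ is an entire function of $t^{1/N}$, and
$$f(t)=\sum_{j=1}^{N-1}e_j\big((-\alpha)^j-\beta^j\big)\,t^{j/N-1}e^{-\l t}+f_1(t),$$
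where $f_1$ and $f_1'$ are integrable on $(0,+\infty)$.

\step{3: Riemann sums}
The Riemann sum of $f_1$ differs from its integral by at most $h\int|f_1'|$. For $0<s<1$, the classical expansion of the polylogarithm~\cite[(25.12.12)]{nist} gives
$$h\sum_{k\ge1}(kh)^{s-1}e^{-\l kh}=\Gamma(s)\l^{-s}+\zeta(1-s)h^s+O(h^{1+s}).$$
Inserting this into~\eqref{spitzer} yields the stated expansion, with $\l^{-1}\exp\int_0^\infty f$ in place of $\Phi$. Finally $\Phi_h\to\Phi$, by Theorem~\ref{th-max} and the bound in Step~2 of its proof. So the two constants agree. \fin

\subsection{Particular cases}

The first term of the exponent in Theorem~\ref{th-rate} is $c_N(\alpha+\beta)h^{1/N}$, with $c_N=-d_1>0$. To first order, sampling thus lowers the maximum by $c_Nh^{1/N}$, and this rate cannot be improved.

\begin{exam}
\textsl{Case $N=2$:} we find $c_2=-\zeta(1/2)/\sqrt\pi$. This is the known continuity correction for Brownian motion of variance $2t$~\cite{agp,bgk}, where Spitzer's identity is also the classical tool.
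\end{exam}
\begin{exam}
\textsl{Case $N=3$:} for both signs, $c_3=-\sqrt3\,\zeta(2/3)\Gamma(2/3)/(2\pi)$. The next coefficient is $d_2=\k_3\sqrt3\,\zeta(1/3)\Gamma(1/3)/(4\pi)$.
\end{exam}

\section{Distribution of $(\tau,X(\tau))$}\label{s-exit}

Let $I=(a,b)$ be a half-line or a bounded interval. By a \emph{test function} we mean either some $\f\in C_c^\infty(\R^2)$, or a product $\f(t,y)=e^{-\l t}\psi(y)$ with $\Re\l>\omega$ and $\psi\in C_c^\infty(\R)$. For $x\in I$, set
\begin{equation}\label{defE}
\cE_\pi\f(x)=\E_x[\f(\tau_\pi,X(\tau_\pi))]=\sum_{k\ge1}\E_x[\f(t_k,X(t_k)),\ \tau_\pi=t_k].
\end{equation}
Each term is covered by Definition~\ref{def}. The sum is finite for the first kind of test function, and we shall see that it converges for the second kind.

\subsection{Convergence to multipoles}

\begin{theo}\label{th-exit}
For each $x\in I$ there is a distribution on $\R^2$ of the form
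\begin{equation}\label{multi}
\sum_{q=0}^{\#K-1}\mathcal K_q(t;x)\,\delta_a^{(q)}(y)+\sum_{q=0}^{\#J-1}\mathcal J_q(t;x)\,\delta_b^{(q)}(y),
\end{equation}
where $\mathcal K_q(\cdot\,;x)$ and $\mathcal J_q(\cdot\,;x)$ are distributions carried by $[0,+\infty)$, with the following properties. Denote by $\cE\f(x)$ its value on a test function $\f$. As $|\pi|\to0$, $\cE_\pi\f$ converges to $\cE\f$
\begin{itemize}
\item[(i)] in $L^2$ on bounded subsets of $I$, for arbitrary grids;
\item[(ii)] uniformly on bounded subsets of $I$, for uniform grids;
\item[(iii)] uniformly on compact subsets of $I$, for arbitrary grids, if $N$ is even.
\end{itemize}
For $\f=e^{-\l t}\psi(y)$, the limit is the unique bounded solution of
\begin{equation}\label{bvp}
LU=\l U\ \text{on }I,\qquad U^{(q)}(a)=\psi^{(q)}(a)\ \ (q<\#K),\qquad U^{(q)}(b)=\psi^{(q)}(b)\ \ (q<\#J).
\end{equation}
This determines the Laplace transforms of the $\mathcal K_q$ and the $\mathcal J_q$.
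\end{theo}
\dem
By reflection we may assume~\eqref{sign}. The only property of $\f$ that we use is this: for some $\g>0$ and $\sigma>\omega_\g$,
\begin{equation}\label{class}
\|\partial_t^j\f(t)\|_{m,\g}\le C_{j,m}\,e^{-\sigma t}\qquad(t\ge-1,\ j,m\ge0).
\end{equation}

\step{1: Dynkin's formula and proof of (i)}
Write $Q_k=Q_k^\pi$. The $k$th term of~\eqref{defE} is
$$Q_{k-1}S_{h_k}(1-P)\f(t_k)=Q_{k-1}S_{h_k}\f(t_k)-Q_k\f(t_k).$$
Put $g=(\partial_t+L)\f$ and
\begin{equation}\label{gk}
g_k=\frac{S_{h_k}\f(t_k)-\f(t_{k-1})}{h_k}=\frac1{h_k}\int_0^{h_k}S_rg(t_{k-1}+r)\,dr .
\end{equation}
Since $Q_k\f(t_k)\to0$ as $k\to\infty$, summation by parts gives
\begin{equation}\label{dynkin}
\cE_\pi\f=P\f(0)+\sum_{k\ge1}h_kQ_{k-1}g_k ,
\end{equation}
and both series converge in $H$. The terms of~\eqref{defE} with $k\ge2$ are the images under $PS_{h_1}$ of those for the grid started at $t_1$. As $S_{h_1}$ is smoothing, \eqref{defE} also converges at every $x\in I$.

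For $t_{k-1}\le t<t_k$, we have $\|g_k-g(t)\|\le C|\pi|e^{-\sigma t}$. Theorem~\ref{th-prod} and dominated convergence show that $\cE_\pi\f$ converges in $H$ to
\begin{equation}\label{limit}
\cE\f=P\f(0)+\int_0^\infty T_tPg(t)\,dt .
\end{equation}

\step{2: form of the limit}
The integral in~\eqref{limit} belongs to $D(A)$. Indeed, integration by parts shows that its image under $A$ is $-Pg(0)-\int_0^\infty T_tPg'(t)\,dt$. Hence $\cE\f\in H^N_\g(I)$, and for each $x\in I$
$$|\cE\f(x)|\le C(x)\,\sup_{t\ge0}\ e^{\sigma t}\sum_{j\le2}\|\partial_t^j\f(t)\|_{N,\g}.$$
So $\f\mapsto\cE\f(x)$ is a distribution carried by $\{t\ge0\}$. It extends by continuity to the second kind of test functions, where it is still given by~\eqref{limit}.

If $P\f(t)\in D(A)$ for all $t$, the integrand of~\eqref{limit} is the derivative of $T_tP\f(t)$, and so $\cE\f=0$. Any $\f$ is brought to this case by subtracting its Taylor polynomials in $y$, of degree $\#K-1$ at $a$ and $\#J-1$ at $b$, multiplied by cut-off functions. This proves~\eqref{multi}.

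For $\f=e^{-\l t}\psi(y)$, formula~\eqref{limit} reads $\cE\f=P\psi+(\l-A)^{-1}P(L-\l)\psi$. This function lies in $H$ and solves~\eqref{bvp}. By Lemma~\ref{lm-gen} and its proof, it is the unique bounded solution.

\step{3: proof of (ii)}
Let all the steps be equal to $h$, so that $Q_{k+1}=PS_hQ_k$. Then~\eqref{dynkin} becomes
$$\cE_\pi\f=PS_h(\f(h)+Y),\qquad Y=h\sum_{k\ge0}Q_kg_{k+2}.$$
By~\eqref{gk}, $\|g_k\|+h^{-1}\|g_{k+1}-g_k\|\le Ce^{-\sigma kh}$. Moreover
$$Y-PS_hY=hPg_2+h\sum_{k\ge1}Q_k(g_{k+2}-g_{k+1}).$$
Hence $\|Y\|\le C$ and $\|Y-PS_hY\|\le Ch$. Take the scalar product with $Y=PY$ and put $r=\delta h(1+\xi^2)^n$. Using~\eqref{coer}, we get
$$\int(1-e^{-r})\,|\tilde Y(\xi)|^2d\xi\le Ch .$$
Since $re^{-2r}\le1-e^{-r}$, it follows that
$$\|S_hY\|_{n,\g}^2\le\frac Ch\int re^{-2r}|\tilde Y(\xi)|^2d\xi\le C .$$
So $\cE_\pi\f$ is bounded in $H^1_\g(I)$ and converges in $H$. Now use the inequality $\sup_Ie^{-2\g x}|G|^2\le C\|G\|\,\|G\|_{H^1_\g(I)}$ with $G=\cE_\pi\f-\cE\f$.

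\step{4: proof of (iii)}
Extend the grid to negative times without increasing its mesh. For $|s|<1$, let $Z_\pi(s,x)$ be the quantity~\eqref{defE} for the pseudo-process started from $x$ at time $s$ and observed at the grid times after $s$. For $t_{k-1}\le s<t_k$,
$$Z_\pi(s)=PS_{t_k-s}\big[(1-P)\f(t_k)+Z_\pi(t_k)\big].$$
Thus $Z_\pi$ is continuous in $s$ with values in $H$, and $(\partial_s+L)Z_\pi=0$ on $(-1,1)\times I$ in the sense of distributions. By Step~1 applied to the shifted grids, $Z_\pi(s)$ is uniformly bounded in $H$ and converges in $H$ for each $s$.

For even $N$, the operator $\partial_s+L$ is semi-elliptic, hence hypoelliptic. Solutions of a hypoelliptic equation with constant coefficients which converge as distributions also converge in $C^\infty$ \cite[Theorems~4.4.2 and~11.1.11]{hor}. It remains to set $s=0$. \fin

\begin{rem}\label{rem-bounded}
Under~\eqref{sign}, condition~\eqref{class} allows any smooth $\psi$ which is bounded together with its derivatives and vanishes near $-\infty$. For even $N$, reflection and a partition of unity remove the last restriction. Then $\psi(y)=e^{i\mu y}$ is permitted, as in~\cite{l07}. For odd $N$, one applies the limit~\eqref{multi}, which has compact support in $y$, to $e^{i\mu y}$.
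\end{rem}

\begin{rem}
By (ii), the exit distribution converges for every $N$ and every starting point along the dyadic grids of~\cite{nish,l07,l14}. For odd $N$ and nonuniform grids we have only proved (i). We do not know whether convergence then holds at each starting point.
\end{rem}

\subsection{Laplace--Fourier transforms}

\begin{co}\label{co-lft}
Let $I=(-\infty,b)$ and $\Re\l>\omega$, and suppose that the roots $z_j$, $j\in J$, are simple. The value of~\eqref{multi} on $e^{-\l t+i\mu y}$ is
$$\E_x[e^{-\l\tau+i\mu X(\tau)}]=e^{i\mu b}\sum_{j\in J}e^{z_j(x-b)}\prod_{l\in J\setminus\{j\}}\frac{z_l-i\mu}{z_l-z_j}.$$
For $I=(a,+\infty)$, replace $J$ by $K$ and $b$ by $a$.
\end{co}
\dem
The right-hand side is bounded and solves $LU=\l U$. Lagrange interpolation of $z^q$ at the nodes $z_j$ shows that $U^{(q)}(b)=(i\mu)^qe^{i\mu b}$ for $q<\#J$. \fin

With $z_j=\theta_j\l^{1/N}$, this is the formula of~\cite[Section~5]{l07}, now valid for every $N$. For a bounded interval, Cramer's rule applied to~\eqref{bvp} gives the determinants of~\cite{l14}, with $\#K$ rows for $a$ and $\#J$ rows for $b$.

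\subsection{Distribution of the exit place}

\begin{co}\label{co-place}
Consider the pure case.
\begin{itemize}
\item If $I$ is bounded, the convergence statements of Theorem~\ref{th-exit} and the characterization~\eqref{bvp} hold for all $\l$ with $\Re\l\ge0$. In particular, $\E_x[\psi(X(\tau_\pi))]$ converges to the polynomial in $x$ of degree less than $N$ which agrees with $\psi$ to order $\#K-1$ at $a$ and to order $\#J-1$ at $b$.
\item If $I=(-\infty,b)$, the solution of~\eqref{bvp} tends to $\sum_{q<\#J}\psi^{(q)}(b)(x-b)^q/q!$ as $\l\to0^+$. In this sense $X(\tau)$ has the distribution
$$\sum_{q=0}^{\#J-1}(-1)^q\frac{(x-b)^q}{q!}\,\delta_b^{(q)} .$$
For $I=(a,+\infty)$, replace $J$ by $K$ and $b$ by $a$.
\end{itemize}
\end{co}
\dem
Assume~\eqref{sign}, let $I$ be bounded, and put $\xi_0=\pi/(2(b-a))$. For $g\in H$ we have $|\tilde g|^2\le(b-a)\|g\|^2$. So the frequencies $|\xi|\le\xi_0$ carry at most half of $\|g\|^2$. By scaling, $\omega_\g=\omega_1\g^N$. There is also $c>0$ such that $\Re\,\ell(\g+i\xi)\le-c\g$ for $|\xi|\ge\xi_0$ and all small $\g$. Hence, for $\g$ small and $h\le1$,
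$$\|S_hg\|^2\le\tfrac12\big(e^{2h\omega_1\g^N}+e^{-2hc\g}\big)\|g\|^2\le e^{-hc\g/4}\|g\|^2 .$$
Thus $\|Q^\pi_k\|\le e^{-c\g t_k/8}$, and Theorem~\ref{th-prod} gives the same decay for $T_t$. The proof of Theorem~\ref{th-exit} therefore applies with any $\sigma>-c\g/8$ in~\eqref{class}. For $\l=0$, problem~\eqref{bvp} is the Hermite interpolation problem.

On $(-\infty,b)$, $U$ solves the Cauchy problem for $\prod_{j\in J}(\partial_x-z_j)U=0$ with fixed data at $b$. The roots tend to $0$ with $\l$, and the solution depends continuously on the coefficients. The other half-line is treated in the same way. \fin

For even $N$, the first assertion and Remark~\ref{rem-bounded} prove Heuristic~1 of~\cite{l14} for all smooth functions which are bounded together with their derivatives. We do not reach the weaker regularity allowed there. For every $N$, the total mass of the multipoles at $b$, that is, the pseudo-probability of leaving through $b$, is
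$$\frac{(N-1)!}{(\#K-1)!\,(\#J-1)!}\int_0^{(x-a)/(b-a)}s^{\#K-1}(1-s)^{\#J-1}\,ds .$$
Indeed, this polynomial has degree $N-1$ and the required boundary data.

\subsection{Particular cases}

\begin{exam}
\textsl{Case $N=3$, $\k_3=+1$:} here $\#J=1$ and $\#K=2$. The exit place from $(0,1)$ has the distribution
$$(1-x^2)\,\delta_0-x(1-x)\,\delta_0'+x^2\,\delta_1 .$$
There is a dipole at the lower barrier only, as in the one-barrier formulas of~\cite{shim}.
\end{exam}
\begin{exam}
\textsl{Case $N=5$, $\k_5=-1$:} here $\#J=2$ and $\#K=3$. The exit places from $(-\infty,0)$ and from $(0,+\infty)$ have the respective distributions
$$\delta_0-x\,\delta_0'\qquad\text{and}\qquad\delta_0-x\,\delta_0'+\tfrac12x^2\,\delta_0'' .$$
The pseudo-probability of leaving $(0,1)$ through $1$ is $4x^3-3x^4$.
\end{exam}

\end{document}
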